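# Non-uniqueness of planar vortex sheets and shocks for the 3D compressible Euler system in a class of zero dissipation limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Vasseur and Wang proved that a planar contact discontinuity without shear is stable under perturbations of small relative entropy, when the heat conductivity and then the viscosity vanish in a Navier–Stokes–Fourier system whose viscosity is linear in the temperature. We show that this stability fails for every contact discontinuity with nonzero shear, and for every shock if the second viscosity coefficient is nonzero. We construct smooth, unforced solutions whose initial data converge to the discontinuity in relative entropy as the dissipation vanishes, but which converge to a different self-similar flow. For a vortex sheet, the limit is a mixing layer of width proportional to time, and the viscous dissipation stays bounded away from zero. The data depend on the viscosity and contain thin films of hot gas. The proof combines a homogenized model for these films, a degree argument for its Riemann problem, and a quantitative stability estimate.

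## 1. Introduction

Consider the Navier–Stokes–Fourier system on $\mathbb T^3$ for $U=(\rho,\rho u,\mathcal E)$, where $\mathcal E=\rho(|u|^2/2+e)$:

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\nu\operatorname{div}\mathbb S,\\
\partial_t\mathcal E+\operatorname{div}((\mathcal E+p)u)=\kappa\Delta\theta+\nu\operatorname{div}(\mathbb Su).
\end{cases}\tag{1.1}
$$

The pressure, internal energy and entropy are

$$
p=\rho\theta+A\rho^\gamma,\qquad e=\frac{p}{(\gamma-1)\rho},\qquad s=\frac{\ln\theta}{\gamma-1}-\ln\rho ,\tag{1.2}
$$

with $\gamma>1$ and $A\ge0$. The ideal gas is the case $A=0$. With $\mathbb Du$ the symmetric gradient, the viscous stress is

$$
\mathbb S=(\mu_0+\theta)\big(k\,\mathbb Du+(1-k)(\operatorname{div}u)\,I\big),\qquad \mu_0\ge0,\quad 0<k\le\tfrac32 .\tag{1.3}
$$

For $\mu_0=0$ and $k<3/2$, this is the tensor of Kang, Vasseur and Wang [13], up to a normalization of $\nu$. The value $k=3/2$ is Stokes' relation, and $k=1$ means that the second viscosity coefficient vanishes.

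Setting $\nu=\kappa=0$ gives the Euler system. Its planar discontinuities are shocks, contact discontinuities with shear (vortex sheets), and contact discontinuities without shear. According to [13], those of the third kind are selected by the zero dissipation limit. This paper treats the other two kinds.

### 1.1. Main result

Let $U_\pm$ be constant states with positive density and temperature, and with $u_{3,\pm}=0$. We assume one of the following.

- **(C)** $p_-=p_+$, $\;u_{1,-}=u_{1,+}$ and $u_{2,-}\ne u_{2,+}$.
- **(S)** $(U_-,U_+)$ is an entropy shock with normal $(1,0,0)$, and $k\neq1$.

There is no restriction on the size of the jump.

We place the discontinuity at $x_1=1/2$ in a periodic datum $\bar U_0(x_1)$. In case (C), $\bar U_0=U_-$ on $(0,\frac12)$ and $\bar U_0=U_+$ on $(\frac12,1)$. In case (S), $\bar U_0=U_-$ on $(\frac14,\frac12)$ and $\bar U_0=U_+$ on $(\frac12,\frac34)$. On the rest of the circle, it returns from $U_+$ to $U_-$ by finitely many sufficiently small jumps along the segment joining them in the variables $(\ln\rho,u,\ln p)$.

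Perturbations are measured by the relative entropy

$$
(-\rho s)(U|\bar U)=(-\rho s)(U)-(-\rho s)(\bar U)-d(-\rho s)(\bar U)\cdot(U-\bar U).
$$

**Theorem 1.1.** *Assume (C) or (S). There exist $T>0$, positive numbers $\nu_n\to0$ and $\kappa_n\to0$, and smooth data $U_0^n$ with positive density and temperature, with the following properties.*

*(i) The functions $\rho_0^n$ and $u_0^n$ are uniformly bounded, and*

$$
\int_{\mathbb T^3}(-\rho s)(U^n_0|\bar U_0)\,dx\to0,\qquad \nu_n\int_{\mathbb T^3}\theta_0^n\,dx\to0 .\tag{1.4}
$$

*(ii) For $\nu=\nu_n$ and any $\kappa\in[0,\kappa_n]$, system (1.1) has a smooth solution $U^n$ on $[0,T]\times\mathbb T^3$ with datum $U^n_0$.*

*(iii) For any such choice of $\kappa$, the sequence $U^n$ converges weakly-$*$ as measures to a bounded function $U(t,x_1)$. Near $x_1=1/2$, this limit depends only on $\xi=(x_1-\frac12)/t$ and equals $U_\pm$ for large $\pm\xi$. It is not the planar discontinuity joining $U_-$ to $U_+$.*

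*(iv) In case (C), the tangential velocity $u_2$ of the limit is a $C^{1/2}$ function of $\xi$, and*

$$
\liminf_{n\to\infty}\ \nu_n\int_0^T\!\!\int_{\mathbb T^3}\mathbb S^n:\nabla u^n\,dx\,dt>0 .
$$

### 1.2. Remarks on the main result

• The entropy inequality does not select planar discontinuities in several dimensions. For shocks, see Chiodaroli, De Lellis and Kreml [3] and Klingenberg, Kreml, Mácha and Markfelder [15]. For barotropic vortex sheets, see Krupa and Székelyhidi [16] and Horimoto [11]. These works use convex integration and do not produce limits of viscous flows.

• The results known to us on viscous limits of compressible planar discontinuities are positive. In one dimension, see [1, 2, 12, 19]. In three dimensions, the theorem of [13] was extended to general entropy waves by Faile, Lacroix-Violet and Vasseur [7], who note that vortex sheets lie outside their result. Chen, Cheng, Vasseur and Wang [4] select small planar shocks of a two-dimensional barotropic model, for data that are exponentially close to planar data as $\nu\to0$.

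• As in [7, 13], the heat conductivity may be sent to zero first. The estimate of [13, Section 3.6] holds for each fixed $\nu$, with constants independent of $\nu$, so it also applies to data that depend on $\nu$. Theorem 1.1 shows that no such estimate holds once there is any shear.

The paper [13] takes $\gamma>2$ and $A>0$, and modifies $e$ at very low temperature to obtain a bound on $\rho s$. We do not make that modification.

• The second condition in (1.4) says that the initial viscosity coefficient tends to zero in $L^1$. The viscosity that survives in the limit is therefore created by the flow. In case (C), the limit is not a weak solution of the Euler system, since a self-similar solution satisfies $\rho(u_1-\xi)\partial_\xi u_2=0$. The classes of limits in [7, 13] also allow non-solutions.

• The theorem has definite limitations. The data depend on $\nu$, and their temperature is very large on a set of small measure. In particular, it is not bounded in $L^4$, as is assumed in [7, Theorem 1.2]. We do not decide what happens for bounded perturbations, for constant viscosity, at fixed Prandtl number, or when $\nu\to0$ is taken with the datum fixed. The Kelvin–Helmholtz instability plays no role in the proof.

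### 1.3. Ideas of the proof

We insert in the gas thin hot films parallel to the $(x_1,x_2)$-plane, so that they cross the discontinuity. Their spacing $\varepsilon$ is much smaller than the viscous length, and they move with the surrounding gas. Their mass and volume are negligible, and their contribution $\pi$ to the mean pressure is initially a small number $\delta$.

Since viscosity grows with temperature, the films give the mixture a viscosity $\pi\tau$, where $\tau$ is comparable to time. Strain heats the films and increases $\pi$ by a factor of the form $\exp\big(c\int\tau|\partial_1u|^2dt\big)$. Along a Lipschitz flow, $\pi$ stays of order $\delta$. At a velocity jump the factor is unbounded, and a front forms behind which $\pi$ is of order one.

A viscosity proportional to time is compatible with the scaling of the Riemann problem. This is the idea of the artificial self-similar viscosity of Dafermos [5], see also Slemrod and Tzavaras [18]. Here it comes from (1.1) itself. We construct self-similar solutions with bounds independent of $\delta$. Their tails have size $\exp(-c/(\delta t^2))$, while errors are amplified by at most $t^{-C/\delta}$. They can therefore be glued on the torus for a time independent of $\delta$.

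The homogenization step is related to the work of Serre [17] and Hillairet [9] on oscillations in viscous gases. The use of the stress as the regular unknown, together with tangential derivatives, follows ideas of Hoff [10]. That a thin layer can destabilize a planar shock was observed numerically, in an inviscid setting, by Elling [6].

Section 2 derives the film model. Section 3 proves Theorem 1.1.

## 2. Preliminaries

Write $v=1/\rho$ and $\mu=\nu(\mu_0+\theta)$. Then $\theta=(pv^\gamma-A)v^{1-\gamma}$. For smooth solutions with $\kappa=0$, the energy equation is equivalent to

$$
(\partial_t+u\cdot\nabla)p=-\gamma p\operatorname{div}u+(\gamma-1)\nu\,\mathbb S:\nabla u .
$$

In particular, $pv^\gamma$ is nondecreasing along particle paths. We set

$$
\mathbf e=(1,0),\qquad \mathsf B=\operatorname{diag}\big(k(2-k),\,k/2\big),\qquad \gamma_f=1+k(\gamma-1).
$$

### 2.1. Smooth solutions

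All our solutions are independent of $x_2$. Let $\kappa=0$, and label the particles by $(a_1,a_3)$ in a two-dimensional torus so that mass is Lebesgue measure. Let $X$ be their position in the $(x_1,x_3)$-plane, and put $z=(\nabla X,p)$. Then $v=\det\nabla X$, and (1.1) becomes

$$
u_t=\operatorname{div}\mathcal T,\qquad \mathcal T=\mathcal A(z)\nabla u-\mathcal P(z),\qquad z_t=\mathcal Q(z,\nabla u),\tag{2.1}
$$

with smooth $\mathcal A,\mathcal P,\mathcal Q$. The Piola stress $\mathcal T$ has two columns, denoted $\mathcal T_1$ and $\mathcal T_3$.

For fields $\phi$ independent of $x_2$,

$$
k|\mathbb D\phi|^2+(1-k)(\operatorname{div}\phi)^2\ge\min(k,2-k)|\mathbb D\phi|^2 .
$$

Korn's inequality in Eulerian variables thus gives $\int\mathcal A\nabla\phi:\nabla\phi\ge c\|\nabla\phi\|_2^2$. Applied to rank-one matrices, the pointwise inequality shows that $\partial_3u\mapsto\mathcal T_3$ is invertible. Hence

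$$
\nabla u=\mathcal G(z,\partial_1u,\mathcal T_3)\quad\text{with }\mathcal G\text{ smooth}.\tag{2.2}
$$

Suppose that $\nabla u$ is bounded and that $z$ stays in a compact set on which $v,\theta>0$. Let $\partial$ be one of the coordinate derivatives. The Gagliardo–Nirenberg inequality in that variable gives

$$
\|\partial^r(\mathcal A\nabla u)-\mathcal A\,\partial^r\nabla u\|_2\le C\sum_{i=1}^r\|\partial^rz\|_2^{i/r}\|\partial^r\nabla u\|_2^{1-i/r},
$$

as well as $\|\partial^r\mathcal P\|_2\le C\|\partial^rz\|_2$ and $\|\partial^r\mathcal Q\|_2\le C\|\partial^r(z,\nabla u)\|_2$. Therefore

$$
\frac d{dt}\|\partial^r(u,z)\|_2^2+c\|\partial^r\nabla u\|^2_2\le C\|\partial^rz\|_2^2 .\tag{2.3}
$$

We use the classical local theory of symmetric hyperbolic–parabolic systems [14, 20]. Smooth data with positive density and temperature have a unique smooth solution. Its lifespan is bounded below in terms of a high Sobolev norm of the data and of their lower bounds. By (2.3), the solution continues as long as the two assumptions above hold.

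### 2.2. Laminates

A laminate describes a flow whose thermodynamic variables oscillate in $x_3$ with vanishing period. Let $y\in\mathbb T$ be the initial value of $x_1$, and let $b\in\mathbb T$ be the initial position within a period.

The velocity $\mathbf u=(u_1,u_2)$ and the stretch $j$ in the direction $x_1$ depend on $(t,y)$. The functions $v,p$ and the stretch $\Lambda$ in the direction $x_3$ depend on $(t,y,b)$. Initially $j=\Lambda=1$. Put

$$
\langle f\rangle=\int_{\mathbb T}f\Lambda\,db,\qquad D=(D_1,D_2)=\mathbf u_y/j ,
$$

and let $\rho_0(y)$ be the initial value of $\langle1/v\rangle$. A *laminate* is a solution of

$$
\begin{aligned}
&j_t=D_1j,\qquad \Lambda_t=d\Lambda,\qquad v_t=(D_1+d)v,\\
&p_t=-\gamma(D_1+d)p+(\gamma-1)\mu\big[(d+(1-k)D_1)^2+\mathsf BD\cdot D\big],
\end{aligned}\tag{2.4}
$$

$$
d=\frac{p-\Pi}{\mu}-(1-k)D_1,\qquad \Pi=\frac{\langle p/\mu\rangle-(1-k)D_1}{\langle1/\mu\rangle},\tag{2.5}
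$$

$$
\rho_0\mathbf u_t+\Sigma_y=0,\qquad \Sigma=\big(k\langle p\rangle+(1-k)\Pi\big)\mathbf e-\langle\mu\rangle\mathsf BD .\tag{2.6}
$$

These are the equations (1.1), with $\kappa=0$, for a velocity gradient whose only entries are $\partial_1\mathbf u=D$ and $\partial_3u_3=d$. Formula (2.5) says that $\Pi=p-\nu\mathbb S_{33}$ is independent of $b$ and that $\langle d\rangle=0$. In (2.6), $\Sigma$ is the average of $(p-\nu\mathbb S_{11},-\nu\mathbb S_{21})$.

The formula for $\Sigma$ can be inverted:

$$
\mathbf u_y=\mathsf N(P_e\mathbf e-\Sigma).\tag{2.7}
$$

Here the scalar $P_e$ and the positive diagonal matrix $\mathsf N$ depend only on the state $(j,\Lambda,v,p)$. If $\Sigma(t)$ is prescribed at a point $y$, then (2.4) is an ordinary differential equation. We call its solution the *response* to $\Sigma$.

Differentiating (2.7) in time gives

$$
\mathsf N(\Sigma_t-F)=(\Sigma_y/\rho_0)_y,\qquad F=\mathsf N^{-1}\big[(\mathsf NP_e)_t\,\mathbf e-\mathsf N_t\Sigma\big].\tag{2.8}
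$$

By (2.4), $F$ is a function of the state and of $\Sigma$.

In the mass coordinate, (2.4)–(2.6) has the form (2.1) in one space variable, with coefficients involving finitely many averages in $b$. Local smooth solutions are obtained by the usual iteration, and (2.3) holds for derivatives in that space variable. Smoothness in $b$ follows from (2.4). A smooth laminate thus continues as long as $\Sigma$ is bounded and its state stays in a compact set with $j,\Lambda,v,\theta>0$.

### 2.3. The film system

The *film system* has state $(j,p,\pi,\tau)$, depending only on $(t,y)$:

$$
\rho_0\mathbf u_t+\Sigma_y=0,\qquad \Sigma=(p+k\pi)\mathbf e-\pi\mathsf Bq,\qquad q=\tau\mathbf u_y/j,\tag{2.9}
$$

$$
\tau j_t=q_1j,\quad \tau p_t=-\gamma q_1p,\quad \tau_t=1+kq_1,\quad \tau\pi_t=\pi\big(-\gamma_fq_1+(\gamma-1)\mathsf Bq\cdot q\big).\tag{2.10}
$$

It has the form (2.7)–(2.8), with

$$
P_e=p+k\pi,\qquad \mathsf N=\frac{j}{\pi\tau}\mathsf B^{-1},\qquad \tau F=-\gamma pq_1\mathbf e+\pi\,\Phi(q),\tag{2.11}
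$$

where $\Phi$ is a polynomial of degree three. It also satisfies

$$
\partial_t\frac{(p+\pi)j}{\gamma-1}=-\Sigma\cdot\mathbf u_y .\tag{2.12}
$$

Every response has the following properties:

$$
pj^\gamma\text{ is constant},\qquad \pi j^{\gamma_f}\text{ is nondecreasing},\qquad (\tau j^{-k})_t=j^{-k}.\tag{2.13}
$$

In the next two lemmas, $\Sigma(t)$ is continuous and satisfies

$$
|\Sigma|\le K,\qquad \Sigma_1\ge\underline p>0 .\tag{2.14}
$$

**Lemma 2.1.** *(a) The functions $p$ and $\pi$ are bounded in terms of $K$ and their initial values.*

*(b) Whenever $p\le\underline p$, one has $\tau_t\le2/(2-k)$ and $(\tau/j^2)_t\ge0$.*

*(c) The response exists on any bounded time interval, with $j,\pi,\tau$ bounded above and away from zero. The bounds are uniform for initial states in compact subsets of $\{j,\pi,\tau>0,\ p\ge0\}$.*

*Proof.* By (2.9),

$$
q_1=\frac1{2-k}+\frac{p-\Sigma_1}{k(2-k)\pi},\qquad q_2=-\frac{2\Sigma_2}{k\pi}.
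$$

If $p>K$, then $q_1>0$ and $p$ decreases. With $p$ bounded, $q\to\mathbf e/(2-k)$ as $\pi\to\infty$, and then $\tau\pi_t/\pi\to-1/(2-k)<0$. This proves (a).

If $p\le\underline p$, then $q_1\le1/(2-k)$. Since $(\tau/j^2)_t=(1-(2-k)q_1)/j^2$, we obtain (b).

By (a) and (2.13), $j$ and $\tau$ are bounded away from zero. Choose $j_1$, larger than the initial value of $j$, such that $p\le\underline p$ for $j\ge j_1$. At times when $j\le j_1$, (2.13) bounds $\tau$. On intervals where $j>j_1$, (b) bounds first $\tau$ and then $j$. Finally, (2.13) bounds $\pi$ from below. ∎

**Lemma 2.2.** *Let $\rho_0,p_0,\pi_0,\tau_0$ be smooth positive functions of $y$, with $p_0>A\rho_0^\gamma$. For small $\nu$, consider the initial state of a laminate*

$$
(v,p)=(\tau_0/\nu,\ \pi_0/\nu)\ \text{ for }0<b<\nu,\qquad (v,p)=(1/\rho_0,\ p_0)\ \text{ for }\nu<b<1 .\tag{2.15}
$$

*Smooth it by interpolating $(\ln v,\ln p)$ on a set of $b$ whose measure $\omega$ is sufficiently small, depending on $\nu$.*

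*As $\nu\to0$, the quantities $j,\mathsf N,F,\mathbf u_y,\langle p\rangle$ of its response converge to the quantities $j,\mathsf N,F,\mathbf u_y,p+\pi$ of the film response starting from $(1,p_0,\pi_0,\tau_0)$. The convergence is uniform in $y$, on bounded time intervals, and in $\Sigma$ satisfying (2.14).*

*Proof.* **Step 1: two phases.** Take first $\omega=0$, and use the indices $f$ and $g$ for the two phases in (2.15). Put

$$
\tau=\nu v_f,\qquad \alpha=\nu\Lambda_f=\frac{\nu\tau}{\tau_0j},\qquad \pi=\alpha p_f .
$$

Thus $\alpha$ is the volume fraction of the film. Regard (2.4) as a system for $(j,v_g,p_g,\pi,\tau)$. Then $\mu_g=O(\nu)$, $\alpha\mu_f=\pi\tau+O(\nu)$, and

$$
\Pi=p_g+O(\nu),\qquad d_f=\frac1\tau-(1-k)D_1+O(\nu),\qquad d_g=-\frac{\alpha d_f}{1-\alpha}=O(\nu).
$$

These expansions hold in $C^1$ on compact sets of states with $\theta_g>0$. Inserting them in (2.6) gives $\Sigma=(p_g+k\pi)\mathbf e-\pi\tau\mathsf BD+O(\nu)$. Moreover,

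$$
\tau_t=(D_1+d_f)\tau=1+k\tau D_1+O(\nu),
$$

$$
\frac{\pi_t}{\pi}=d_f-\gamma(D_1+d_f)+(\gamma-1)\Big(\frac1\tau+\tau\mathsf BD\cdot D\Big)+O(\nu)=-\gamma_fD_1+(\gamma-1)\tau\mathsf BD\cdot D+O(\nu).
$$

The system is therefore a $C^1$-small perturbation of (2.9)–(2.10), with $p=p_g$. Lemma 2.1(c) and Gronwall's lemma give the convergence. In particular, $\Pi$ is bounded below by a positive constant.

**Step 2: smoothing.** Now fix $\nu$. We claim that the interpolated states remain in a compact set independent of $\omega$, as long as $D$ and $\Pi$ are bounded and $\Pi\ge0$.

For these states, $v_t=kD_1v+(p-\Pi)v/\mu$. Since $pv^\gamma$ is nondecreasing,

$$
\frac{pv}{\mu}\le\frac{pv^\gamma}{\nu(pv^\gamma-A)}\le C .
$$

Hence $v\le C$, and then $\theta\ge c$. It follows that $v_t\ge-Cv$, so $v\ge c$ and $d$ is bounded. Finally, $p_t\le C(1+p)$. This proves the claim.

The interpolated states thus change all averages, and their time derivatives, by $O(\omega)$. Gronwall's lemma and a continuity argument conclude the proof. ∎

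## 3. Proof of Theorem 1.1

### 3.1. Uniform bounds for self-similar profiles

In the mass coordinate $a$, the film system is (2.9)–(2.10) with $(y,j,\rho_0)$ replaced by $(a,v,1)$. For $a>0$, we seek solutions depending on $m=a/t$, except that $\tau=t\,\zeta(m)$. They satisfy

$$
u_1'=-mv',\qquad \Sigma'=m\mathbf u',\qquad \mathbf u'=\frac{vq}{\zeta},\qquad V:=\Sigma-P_e\mathbf e=-\pi\mathsf Bq .\tag{3.1}
$$

We also view the profile as the history of the particle $a=1$, with $t=1/m$. A dot denotes $d/dt$ in this sense.

Fix $\delta\in(0,1]$ and a large $L$. A *half-profile* issued from $(v_\infty,p_\infty)$ is a solution on $[1/L,L]$ with

$$
(v,p,\pi,\zeta,\mathbf u)=(v_\infty,p_\infty,\delta,1,0)\quad\text{at }m=L .
$$

It is determined by the free parameter $\Sigma(L)$. We first record four facts.

**Signs.** By (2.10) and (3.1), there are continuous functions $c_1,c_2$ and $c_3>0$ such that

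$$
\dot V_1=c_1V_1-c_3V_2^2,\qquad \dot V_2=c_2V_2 .\tag{3.2}
$$

Moreover, $\dot u_i$ and $\dot\Sigma_i$ have the sign of $V_i$, and $\dot v$ has the sign of $-V_1$. Hence $u_2$ is monotone. As $t$ increases, $V_1$ changes sign at most once, from positive to negative. If $V_2=0$, then $V_1$ does not change sign.

**Momentum.** Put $P_\infty=p_\infty+k\delta$, $\hat\Sigma=\Sigma-P_\infty\mathbf e$ and $\Gamma=\hat\Sigma-m\mathbf u$. Then

$$
\Gamma'=-\mathbf u,\qquad \Gamma(L)=V(L).\tag{3.3}
$$

In particular, $|\Sigma_2|\ge m|u_2|$.

**Energy.** Let $\pi_*(v)=\delta(v/v_\infty)^{-\gamma_f}$, so that $\pi\ge\pi_*(v)$ by (2.13). The function

$$
e_*(v)=\frac{v}{\gamma-1}\big(p_\infty(v/v_\infty)^{-\gamma}+\pi_*(v)\big)
$$

is strictly convex, and $e_*'(v_\infty)=-P_\infty$. Therefore

$$
\eta=\tfrac12|\mathbf u|^2+\big[e_*(v)-e_*(v_\infty)+P_\infty(v-v_\infty)\big]+\frac{v(\pi-\pi_*)}{\gamma-1}
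$$

is a sum of three nonnegative terms, and $v\le C(1+\eta)$. By (2.12), $m\eta'=(\hat\Sigma\cdot\mathbf u)'$. Thus

$$
m\eta(m)+\int_m^L\eta=\hat\Sigma(m)\cdot\mathbf u(m),\qquad \eta\le\frac{2|\hat\Sigma|^2}{m^2},\qquad m|\mathbf u|\le2|\hat\Sigma| .\tag{3.4}
$$

**The function $\zeta$.** By (2.13), $\zeta$ at time $t$ is an average of $(v(t)/v(t'))^k$ over earlier times $t'$.

Below, $(v_\infty,p_\infty)$ ranges in a compact subset of $(0,\infty)^2$ on which $p_\infty\ge2\underline p$.

**Lemma 3.1.** *Let $K\ge1$. There are positive constants $S,M,L_0,c,C$, independent of $\delta$ and $L\ge L_0$, with the following property. Every half-profile with*

$$
\Sigma_1\ge\underline p,\qquad |\mathbf u(1/L)|\le K,\qquad |\hat\Sigma(1/L)|\le S
$$

*satisfies $|\hat\Sigma(1/L)|\le S/2$, and*

$$
|\Sigma|+|\mathbf u|+p+\pi\le C,\qquad c\le\zeta\le C,\qquad c\le v\le C(1+m^{-1/2}),\tag{3.5}
$$

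$$
\pi\ge c\,(\delta+u_2^2+|V|^2),\tag{3.6}
$$

$$
|\hat\Sigma|+|\mathbf u|+|v-v_\infty|+|\pi-\delta|+|\zeta-1|\le C\exp(-cm^2/\delta)\quad\text{for }m\ge M .\tag{3.7}
$$

*Proof.* **Step 1: decay at large $m$.** Let $N=2000K$. At a point where $|\hat\Sigma|\le Nm$, (3.4) gives $\eta\le2N^2$. Then $v$ lies in a compact subset of $(0,\infty)$, and for $m\ge1$,

$$
|V-\hat\Sigma|=|P_e-P_\infty|\le C\sqrt\eta\le\frac{C|\hat\Sigma|}{m},\qquad \pi\le C\min(1,\delta+|\hat\Sigma|^2).
$$

By (3.1), $\hat\Sigma'=-\frac{mv}{\pi\zeta}\mathsf B^{-1}V$. Hence $|\hat\Sigma|$ is nonincreasing at such a point, provided $m$ exceeds a constant depending on $N$.

So if $|\hat\Sigma(m_1)|\le Nm_1$ at one sufficiently large $m_1$, this inequality persists on $[m_1,L]$. There $\zeta$ is bounded above and below, and

$$
|\hat\Sigma|'\le-\frac{c\,m\,|\hat\Sigma|}{\min(1,\delta+|\hat\Sigma|^2)} .\tag{3.8}
$$

The constants in this step do not depend on $S$.

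**Step 2: the choice of $S$.** Let $R=S/(1000K)$, with $S$ large, and let $L\ge3R$. By (3.4), $\int|\mathbf u|^2\le2SK$. So (3.3) gives

$$
|\Gamma(m)-\hat\Sigma(1/L)|\le K+\sqrt{6RSK}\le S/4\qquad\text{for }m\le3R .
$$

Choose $m_1\in[R,2R]$ with $|\mathbf u(m_1)|^2\le2SK/R$. Then $m_1|\mathbf u(m_1)|\le S/4$, so $|\hat\Sigma(m_1)|\le2S\le Nm_1$. By (3.4) and (3.8),

$$
|\Gamma(3R)|\le3|\hat\Sigma(3R)|\le6S\exp(-cR^2)\le S/4 .
$$

This proves $|\hat\Sigma(1/L)|\le S/2$ and fixes $S$.

Inequality (3.8) also gives $(\frac12|\hat\Sigma|^2+\delta\ln|\hat\Sigma|)'\le-cm$ as long as $\hat\Sigma\ne0$. This yields (3.7) for $\hat\Sigma$, if $M$ is large. The other terms in (3.7) follow from (3.4) and the description of $\zeta$.

**Step 3: proof of (3.5).** For $m\le m_1$, we have $|\Gamma|\le2S$. The sign properties give $|u_2|\le K$ and $u_1\ge-K$. Since $(u_1+mv)'=v\le C(1+\eta)$, identity (3.4) at $m=1/L$ gives $u_1\le C$ on $[1/L,m_1]$. Together with Step 1, this bounds $\mathbf u$ and $\Sigma$ everywhere. Lemma 2.1(a) bounds $p$ and $\pi$, and hence $v\ge c$.

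Let $v_1>v_\infty$ be the volume at which $p=\underline p/2$. Let $t_*$ be the first time at which $v=v_1$, or the final time if there is none. Enlarging $M$, we have $t_*\ge1/M$. Before $t_*$, both $v$ and $\zeta$ are bounded above and below.

After $t_*$, we have $V_1<0$, so $v$ increases and $\zeta\ge c$. Lemma 2.1(b) gives $\tau\le Ct$ and

$$
v^2\le v_1^2\,\frac{\tau(t)}{\tau(t_*)}\le Ct .
$$

This proves (3.5).

**Step 4: proof of (3.6).** For $t\le1/M$, use (3.7) and $\pi\ge\pi_*(v)$. For $t>t_*$, the inequality $V_1<0$ gives $k\pi\ge\Sigma_1-p\ge\underline p/2$.

For $1/M\le t\le t_*$, put $\Theta=\pi v^{\gamma_f}$, which is comparable to $\pi$. By (2.10), $\dot\Theta$ is comparable to $|V||q|/t$. By (2.10) and (3.1),

$$
|\dot V|\le\frac{C|q|}{t}+C\dot\Theta,\qquad |\dot u_2|\le\frac{C|q|}{t^2},\qquad |u_2|\le t|V| .
$$

Hence $\frac d{dt}(|V|^2+u_2^2)\le C\dot\Theta$. Integrating from $t=1/M$ proves (3.6). ∎

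From (3.6) and $V=-\pi\mathsf Bq$, we obtain the bound on which the rest of the proof depends:

$$
|q|\le C\pi^{-1/2}\le C\delta^{-1/2}.\tag{3.9}
$$

### 3.2. Construction of the self-similar solutions

In this subsection, $\pm$ refers to the two sides of any one jump of $\bar U_0$. Given half-profiles issued from $(v_\pm,p_\pm)$, put

$$
\mathbf u=\mathbf u_\pm\pm\mathbf u^\pm(|a|/t),\qquad \Sigma=\Sigma^\pm(|a|/t)\qquad\text{for }\pm a>0,
$$

and extend the state in the same way as $\Sigma$. This solves the film system if

$$
\Sigma^+=\Sigma^-,\qquad \mathbf u^++\mathbf u^-=\mathbf u_--\mathbf u_+\qquad\text{at }m=0 .\tag{3.10}
$$

**Proposition 3.1.** *For each jump of $\bar U_0$ and each $\delta\in(0,1]$, there are two smooth profiles on $(0,\infty)$ satisfying (3.10), $\Sigma_1\ge\underline p$, and (3.5)–(3.7), with constants independent of $\delta$.*

*Proof.* Let $2\underline p$ be the minimum pressure of $\bar U_0$. We first solve a problem on $[1/L,L]$. We use the Brouwer degree on the open set of parameters $\Sigma(L)$ for which the half-profiles exist, $\Sigma_1>\underline p$, and $|\hat\Sigma(1/L)|<S$.

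By Lemma 3.1, the solutions along a homotopy form a compact subset of this open set, once two facts are checked: $|\mathbf u(1/L)|\le K$, and $\Sigma_1\ge\underline p$ implies $\Sigma_1>\underline p$.

Consider the constant half-profile, for which $V=0$. There, (3.2) shows that the derivative of $\mathbf u(1/L)$ with respect to $\Sigma(L)$ is diagonal with positive entries. Also, $\partial\Sigma_1(1/L)/\partial\Sigma_1(L)>0$.

**Case (C).** We solve $\mathbf u(1/L)=(0,W)$ for one half-profile, by a homotopy from $W=0$. For $W=0$, (3.4) shows that the constant half-profile is the only solution. The degree is therefore nonzero.

For any solution, $u_1$ vanishes at both ends. The sign properties force $u_1\ge0$ and $V_1(L)\ge0$. By (3.3), $\hat\Sigma_1\ge0$, so $\Sigma_1>\underline p$. A solution thus exists for every $W$.

**Case (S).** Here $V_2=0$. We solve the first components of (3.10) at $m=1/L$ for the two unknowns $\Sigma_1^\pm(L)$. The homotopy moves the left state to the right state along the segment used to define $\bar U_0$. Throughout, $u_{1,+}-u_{1,-}\le\epsilon_0$, where $\epsilon_0\le1$ bounds the small jumps. At the shock, this difference is nonpositive.

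On each side, $u_1$ and $\hat\Sigma_1$ have the same sign and grow in modulus as $m$ decreases. For equal states, the constant solution is therefore the only one, and it is nondegenerate.

If $u_1^+$ and $u_1^-$ have the same sign, then (3.10) bounds them. Otherwise, say $u_1^+>0>u_1^-$. Then $\hat\Sigma_1^+\le p_--p_+$, and

$$
u_1^+(1/L)^2=\Big(\int mv'\Big)^2\le v_+\int m^2v'\le v_+\hat\Sigma_1^+(1/L).
$$

This determines $K$, independently of $\epsilon_0$.

Suppose that $\min\Sigma_1=\underline p$. Then both sides are expansions, so $|u_1^\pm|\le\epsilon_0$. By (3.1) and (3.7), for $M\le M'\le L$,

$$
\underline p\le|\hat\Sigma_1(1/L)|\le C\exp(-cM'^2)+M'\epsilon_0 .
$$

This is impossible if we take $M'$ large and then $\epsilon_0$ small. That choice fixes the size of the small jumps of $\bar U_0$. A solution therefore exists.

**The limit $L\to\infty$.** By Lemma 3.1, a subsequence converges smoothly on compact subsets of $(0,\infty)$. By (3.9), $|\mathbf u'|\le C\delta^{-1/2}m^{-1/2}$ for $m\le1$. The boundary conditions thus pass to the limit. This completes case (S).

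In case (C), the profile equations are invariant under

$$
(v,\mathbf u,\Sigma,p,\pi,\zeta)(m)\mapsto(\lambda^2v,\lambda\mathbf u,\Sigma,p,\pi,\zeta)(\lambda m).
$$

Take the left profile to be the image of the right one, with $\lambda^2=v_-/v_+$. Then (3.10) holds if $(1+\lambda)W=u_{2,-}-u_{2,+}$. ∎

### 3.3. Gluing and stability

Place the solution of Proposition 3.1 at each jump $x^i$ of $\bar U_0$. Its particle paths are $x_1=x^i+tu_1+av$, where $a$ is the mass counted from the jump.

Fix an interval of labels midway between each pair of consecutive jumps. For $t\le2T$, with $T$ small, the two neighboring solutions differ there from the same uniform flow, with $\pi=\delta$ and $\tau=t$, by

$$
O\big(\exp(-c/(\delta t^2))\big).\tag{3.11}
$$

This follows from (3.7). The profile equations give the same bound for derivatives.

On these intervals, interpolate the particle paths and $u_2,\pi,\tau$ with a fixed cutoff. Define $v$ and $u_1$ from the paths, keep $pv^\gamma$ unchanged, and define $\Sigma$ by (2.9). We denote the result by bars. It solves the film system, including (2.8), up to errors (3.11) supported in the gluing intervals.

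We take $t=\delta$ as the initial time, and label the particles by their position $y$ at that time. The initial functions $\rho_0,p_0,\pi_0^{\pm1},\tau_0^{\pm1}$ are bounded. They are smooth except at the points $y^i$ where $a=0$, at which $\rho_0$ may vanish. The function $\bar h=\bar\Sigma_y/\rho_0$ tends to zero at these points, because $|\Sigma'|\le C\delta^{-1/2}m^{1/2}$. By (2.11), (3.1) and (3.9),

$$
t\,(|\bar\Sigma_t|+|\bar F|)\le C\delta^{-1/2}.\tag{3.12}
$$

In particular, $\bar h$ is Lipschitz in $y$.

A *strong solution* on $[\delta,t^*]$ consists of a continuous $\Sigma$ with $\Sigma_1\ge\underline p/2$, together with its film response, such that

$$
\Sigma_t\in L^2,\qquad \Sigma_y=\rho_0h,\qquad h\in L^2_tH^1_y,\qquad h_y=\mathsf N(\Sigma_t-F).
$$

We require $\Sigma$ and the state to agree with the barred functions at $t=\delta$.

**Lemma 3.2.** *There is $T>0$ such that, for all small $\delta$, every strong solution with $t^*\le2T$ satisfies*

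$$
Y:=\delta^{-1/2}\Big(|\Sigma-\bar\Sigma|+\Big|\ln\frac j{\bar j}\Big|\Big)+\Big|\ln\frac\pi{\bar\pi}\Big|+\Big|\ln\frac\tau{\bar\tau}\Big|\le C\exp(-c/\delta).
$$

*Proof.* By continuity, we may work on an interval where $Y\le1$. We do not display errors of size (3.11). Since

$$
q=\mathsf B^{-1}\Big(k\mathbf e+\frac{p\mathbf e-\Sigma}{\pi}\Big),
$$

the bounds $c\delta\le\pi\le C$ and (3.9) give

$$
|q-\bar q|\le C\big(\delta^{1/2}\pi^{-1}+\pi^{-1/2}\big)Y\le C\pi^{-1/2}Y .
$$

Thus $\pi|q|^2\le C$ as well. From (2.10) and (2.11),

$$
t|F-\bar F|+t\Big|\partial_t\ln\frac j{\bar j}\Big|\le C\delta^{-1/2}Y,\qquad
t\Big|\partial_t\ln\frac\pi{\bar\pi}\Big|+t\Big|\partial_t\ln\frac\tau{\bar\tau}\Big|\le C\delta^{-1}Y .
$$

The difference of the stresses solves

$$
\mathsf N\big((\Sigma-\bar\Sigma)_t-G\big)=(h-\bar h)_y,\qquad G=F-\bar F+(\mathsf N^{-1}\bar{\mathsf N}-I)(\bar\Sigma_t-\bar F).
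$$

By (3.12), $t|G|\le C\delta^{-1/2}Y$.

Test the $i$-th equation with $\pm\phi$, where

$$
\phi=\Big(\pm(\Sigma-\bar\Sigma)_i-\int_\delta^t\|G\|_\infty\Big)_+ .
$$

Since $(\Sigma-\bar\Sigma)_y=\rho_0(h-\bar h)$, we get $\int\mathsf N_{ii}\phi\phi_t\,dy\le0$. The coefficient $\mathsf N_{ii}$ is bounded below and Lipschitz in time, so $\phi=0$. Consequently,

$$
\|Y(t)\|_\infty\le C\int_\delta^t\Big(\frac{\|Y(t')\|_\infty}{\delta t'}+\exp\Big(-\frac c{\delta t'^2}\Big)\Big)dt' .
$$

Gronwall's lemma gives

$$
\|Y(t)\|_\infty\le C\int_0^{2T}\exp\Big[\frac1\delta\Big(C\ln\frac{2T}{t'}-\frac c{t'^2}\Big)\Big]dt' .
$$

The constants are independent of $\delta$. Since $\ln x\le x^2$, it suffices to choose $T$ with $4CT^2\le c/2$. ∎

From now on, $T$ is fixed.

### 3.4. Passing to the limit as $\nu\to0$

**Proposition 3.2.** *Fix a small $\delta$. There is a sequence of smooth laminates on $[\delta,2T]$, with $\nu\to0$, converging to a strong solution. The functions $\Sigma$ and $\mathbf u$ converge uniformly. The functions $\rho_0,j,\mathsf N,\langle p\rangle$ converge boundedly almost everywhere, the last one to $p+\pi$.*

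*Proof.* **Initial data.** Let $l$ be a large integer. The function $\bar\Sigma(\delta)$ is Lipschitz in the mass variable. Using a cutoff at mass distance $1/l$, make it constant near each $y^i$. The resulting smooth functions converge uniformly, with $\int|\Sigma_y|^2/\rho_0\,dy$ bounded.

Inside the intervals where the stress is constant, smooth $(\ln\rho_0,\ln p_0,\ln\pi_0,\ln\tau_0)$ by interpolation with its value at one point. This preserves the bounds on the data and the inequality $p_0>A\rho_0^\gamma$.

Apply Lemma 2.2 to these data, for stresses with $|\Sigma|\le\|\bar\Sigma\|_\infty+\underline p$ and $\Sigma_1\ge\underline p/2$. Choose $\nu\le1/l$ so that the error in that lemma, and the relative change of the mean density, are at most $1/l$.

Add a constant vector to the initial stress so that the right side of (2.7) has mean zero. By bounded convergence, this constant tends to zero. Then (2.7) defines the initial velocity up to a constant, which we fix by prescribing the total momentum of the barred solution.

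**Uniform estimates.** Let $t_l\le2T$ be the largest time up to which the laminate is smooth and $\|\Sigma-\bar\Sigma\|_\infty\le\underline p/4$. By Lemmas 2.1 and 2.2 and the continuation criterion of Section 2.2, the laminate stays smooth while this inequality holds. Moreover, $\mathsf N^{\pm1}$ and $F$ are bounded independently of $l$.

Testing (2.8) with $\Sigma_t$ gives

$$
\iint|\Sigma_t|^2\,dy\,dt+\sup_t\int\frac{|\Sigma_y|^2}{\rho_0}\,dy\le C(\delta).
$$

Hence the functions $\Sigma$ are equicontinuous. The functions $h=\Sigma_y/\rho_0$ are bounded in $L^2_tH^1_y$, by (2.8) and $\int\rho_0h\,dy=0$.

**The limit.** Along a subsequence, $t_l\to t^*$ and $\Sigma$ converges uniformly. The responses converge for every $y\ne y^i$. The limit is therefore a strong solution on $[\delta,t^*]$.

By Lemma 3.2, its distance to $\bar\Sigma$ is less than $\underline p/8$. Thus $t_l=2T$ for large $l$. The convergence of $\mathbf u$ follows from (2.7) and conservation of momentum. ∎

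### 3.5. Passing to the limits as $\varepsilon\to0$ and $\kappa\to0$

**Proposition 3.3.** *Fix $\nu>0$ and a smooth laminate on a compact time interval. For large $1/\varepsilon\in\mathbb N$, system (1.1) with $\kappa=0$ has a smooth solution on that interval whose initial $v$ and $p$ are those of the laminate at $(y,b)=(x_1,x_3/\varepsilon)$. Along particle paths, $u,\nabla u,v,p$ differ from their values in the laminate by $o(1)$, uniformly as $\varepsilon\to0$.*

*Proof.* **Step 1: an approximate solution.** Relabel the laminate by its mass variables $(a_1,\beta)$, where $da_1=\rho_0\,dy$ and $\beta$ is the mass fraction within a period. Let $X_1(t,a_1)$ be the position in the direction $x_1$. Put

$$
\tilde v=\partial_1X_1,\qquad \Xi=\int_0^\beta\frac v{\tilde v}\,d\beta' .
$$

With $\beta=a_3/\varepsilon$, define

$$
X^\varepsilon=(X_1,\varepsilon\Xi),\qquad u^\varepsilon=(u_1,u_2,\varepsilon\Xi_t),\qquad z^\varepsilon=(\nabla X^\varepsilon,p).
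$$

The corresponding stress is $\mathcal T^\varepsilon=\mathcal T^0+O(\varepsilon)$, as a smooth function of $(t,a_1,\beta)$. By (2.5), $\mathcal T^0_3=(0,0,-\tilde v\Pi)$ is independent of $\beta$. By (2.6), the mean of $\mathcal T_1^0$ in $\beta$ is $(-\Sigma,0)$.

A smooth function with mean zero in $\beta$ has the form $\partial_3O(\varepsilon)$. Hence

$$
u^\varepsilon_t-\operatorname{div}\mathcal T^\varepsilon=O(\varepsilon)+\operatorname{div}O(\varepsilon),\qquad
z_t^\varepsilon-\mathcal Q(z^\varepsilon,\nabla u^\varepsilon)=O(\varepsilon),\qquad \operatorname{div}\mathcal T^\varepsilon=O(1).
$$

**Step 2: uniform estimates.** Let $(u,z)$ solve (2.1) with the same initial data. Fix a small $r_0>0$, and work on the largest interval where

$$
|z-z^\varepsilon|+|\nabla u-\nabla u^\varepsilon|\le r_0 .\tag{3.13}
$$

All constants below are independent of $\varepsilon$. The energy estimate for the difference gives

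$$
\|z-z^\varepsilon\|_{L^\infty L^2}+\|\nabla(u-u^\varepsilon)\|_{L^2L^2}\le C\varepsilon .\tag{3.14}
$$

Apply (2.3) with $\partial=\partial_1$ and $r=4$. It bounds $\partial_1^4z$ in $L^\infty L^2$ and $\partial_1^4\nabla u$ in $L^2L^2$.

Next, $u_{tt}=\operatorname{div}(\mathcal A\nabla u_t+O(1))$, and $u_t$ is bounded initially. So $u_t$ is bounded in $L^\infty L^2\cap L^2H^1$. Since

$$
\frac d{dt}\|\partial_1^2\nabla u\|_2^2\le2\|\nabla u_t\|_2\|\partial_1^4\nabla u\|_2 ,
$$

both $\partial_1^2\nabla u$ and $\partial_1^2\mathcal T$ are bounded in $L^\infty L^2$.

**Step 3: uniform convergence.** Put $f=(\partial_1u,\mathcal T_3)$. Then

$$
\partial_3f=(\partial_1\partial_3u,\ u_t-\partial_1\mathcal T_1).
$$

Thus $f,\partial_1^2f,\partial_3f$ are bounded in $L^\infty L^2$, and $f_t$ is bounded in $L^2L^2$. The series $\sum_{n\in\mathbb Z^2}(1+n_1^4+n_3^2)^{-1}$ converges, so the Fourier series of $f$ has uniformly small tails. The functions $f$ are therefore equicontinuous in space and time.

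By (3.14) and the initial data, $f$ converges uniformly to $\big((\partial_1\mathbf u,0),\mathcal T_3^0\big)$. By (2.2), $z$ solves an ordinary differential equation driven by $f$. Hence $z-z^\varepsilon\to0$, and then $\nabla u-\nabla u^\varepsilon\to0$, uniformly.

This improves (3.13). By Section 2.1, the solution exists on the whole interval. ∎

Now fix $\nu$ and $\varepsilon$, and solve (1.1) with the same data and a small $\kappa>0$. Let $Z$ be the difference between the two solutions, in the Eulerian variables $(\rho,u,\theta)$.

In the $H^r$ estimate for $Z$, with $r\ge4$, the terms containing $r+1$ derivatives of the velocity difference are absorbed by the viscosity. The conduction term is dissipative, up to commutators and a smooth source of size $\kappa$. As long as $\|Z\|_{H^r}$ is small, we get

$$
\|Z(t)\|_{H^r}^2\le C\int^t\big(\|Z\|_{H^r}^2+\kappa^2\big).
$$

The solution therefore exists on the whole interval for small $\kappa$, and converges in $C^1$ as $\kappa\to0$.

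### 3.6. Passing to the limit as $\delta\to0$

Write the solutions of Proposition 3.1 as functions of the Eulerian variable $\xi=u_1+(a/t)v$. By (3.5), the functions $\rho,\mathbf u,p,\pi$ are uniformly bounded. By the sign properties, $\rho,u_1,u_2$ have at most four intervals of monotonicity.

Along a sequence $\delta_n\to0$, the functions $\rho$ and $\mathbf u$ thus converge almost everywhere, and $p+\pi$ converges weakly-$*$. Let $U$ be the resulting limit of the barred functions

$$
\Big(\rho,\ \rho(\mathbf u,0),\ \tfrac12\rho|\mathbf u|^2+\frac{p+\pi}{\gamma-1}\Big).
$$

By (3.7), $U$ equals the constant states of $\bar U_0$ outside cones $|x_1-x^i|\le Ct$. If $\xi_0$ is the position of the particle $a=0$, then (3.5) gives $\rho\ge c\min(1,|\xi-\xi_0|)$. So the limit density is positive almost everywhere.

For each $n$, we make three successive choices:

1. a laminate far enough along the sequence of Proposition 3.2, which fixes $\nu_n$;
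2. a small period $\varepsilon_n$ in Proposition 3.3;
3. a small $\kappa_n$.

Translate time by $\delta_n$. By Lemma 3.2, the strong solution is exponentially close to the barred one, and so are its velocity and particle paths. Averaging in the fast variable, we can make the three choices so that $U^n\to U$ weakly-$*$ as measures. This proves (ii) and the convergence in (iii).

We now check (i). Outside the films and the interpolation layers of Lemma 2.2, the initial values of $\rho,u,p,s$ are uniformly bounded. They converge to those of $\bar U_0$ away from the jumps. This region contributes $o(1)$ to both quantities in (1.4).

The films occupy a volume $\nu$. By (2.15), $\rho|s|=O(\nu|\ln\nu|)$ in them, for fixed $\delta$. As $\nu\to0$, their contributions to the two quantities in (1.4) are therefore at most

$$
C\int\pi_0\,dy+o(1)\qquad\text{and}\qquad\int\pi_0\tau_0\,dy+o(1).
$$

By (3.5) and (3.7) at $t=\delta$, both integrals are $O(\delta)$. The interpolation layers contribute arbitrarily little when $\omega$ is small. This proves (i).

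### 3.7. Non-uniqueness

**Contact discontinuities with shear.** On either half-profile, let $w=|u_2^\pm|$. Since $|\partial_\xi\mathbf u|=|q|/\zeta$, estimates (3.6) and (3.9) give

$$
|\partial_\xi(w^2)|\le C\,w\,\pi^{-1/2}\le C .
$$

The full tangential velocity is continuous by (3.10). It is therefore bounded in $C^{1/2}$ as a function of $\xi$, uniformly in $\delta$. Its limit is continuous and joins $u_{2,-}$ to $u_{2,+}$. Hence $U$ is not the vortex sheet.

By (2.4), the viscous dissipation rate of a laminate is at least

$$
\int\tfrac k2\,j\langle\mu\rangle D_2^2\,dy=\int\mathsf N_{22}\Sigma_2^2\,dy .
$$

This quantity passes through the approximations of Sections 3.3–3.5. For the barred solution, (3.6) bounds it below by

$$
\frac k2\int_{|\xi|\le C}\pi\zeta\,|\partial_\xi u_2|^2\,d\xi\ \ge\ c\int_{\xi_0}^{C}|\partial_\xi(w^2)|^2\,d\xi\ \ge\ c'>0 .
$$

The last inequality holds because $w$ decreases from $|W|>0$ to $o(1)$ on that bounded interval. We make the choices in Section 3.6 accurate enough to preserve half of this bound. This proves (iv).

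**Shocks.** Reflecting $x_1$ if necessary, assume that $U_+$ is the state ahead of the shock. Put $[u]=u_{1,-}-u_{1,+}$, and let $m_s>0$ be the mass flux through the shock. The Rankine–Hugoniot relations give

$$
m_s[u]=p_--p_+,\qquad
m_s\Big(\tfrac12[u]^2+e_--e_++p_+(v_--v_+)\Big)=(p_--p_+)[u].\tag{3.15}
$$

Suppose that the density and velocity of $U$ are those of the shock. We have $a/t=\rho(\xi-u_1)$, and the right half-profile is monotone. Hence it satisfies

$$
(v,u_1)\to(v_-,[u])\ \text{ on }(0,m_s),\qquad (v,u_1)\to(v_+,0)\ \text{ on }(m_s,\infty).
$$

By (3.3), with $L=\infty$, it follows that $\Sigma_1\to p_++m_s[u]=p_-$ on $(0,m_s)$.

Solving the identity in (3.4) for $\eta$ gives

$$
\eta(m)=\frac{\hat\Sigma_1u_1}{m}-\int_m^\infty\frac{\hat\Sigma_1u_1}{r^2}\,dr\ \longrightarrow\ \frac{(p_--p_+)[u]}{m_s}\qquad\text{on }(0,m_s).
$$

Comparing with (3.15), we obtain

$$
p+\pi\to p_-\qquad\text{on }(0,m_s).
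$$

On the other hand, $|V_1|\le C|u_1'|$, and $u_1'\to0$ in $L^1_{\rm loc}(0,m_s)$ by monotonicity. Therefore

$$
p+k\pi=\Sigma_1-V_1\to p_-\qquad\text{in }L^1_{\rm loc}(0,m_s).
$$

Since $k\ne1$, these two limits force $\pi\to0$ and $p\to p_-$. But $pv^\gamma$ is constant along the profile, so $p_-v_-^\gamma=p_+v_+^\gamma$. This contradicts the strict increase of entropy across the shock.

Hence $U$ is not the shock, and Theorem 1.1 is proved. ∎
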